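\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbS{\mathbb{S}}
\def\Hom{\mathrm{Hom}}
\def\cc{\mathrm{c}}
\def\AAA{\mathfrak{A}}
\def\FFF{\mathfrak{F}}
\def\SSS{\mathbf{SSS}}
\def\Op{\mathbf{Op}}
\def\sk{\vspace{2mm}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Superselection sectors as local operations\\
and their $C^\ast$-categorical prefactorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

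\begin{abstract}
\noindent This paper gives a short proof of the theorem of Benini, Carmona,
Naaijkens and Schenkel that, under Haag duality, the localized superselection
sectors of a quantum system on a discrete set form a locally constant
prefactorization algebra of strict monoidal $C^\ast$-categories. A sector localized
in a region is identified with an operation on all sectors which reads and changes
only the sites of that region. Operations compose associatively, and they commute
when their regions are disjoint. These two facts yield the monoidal products, the
factorization products and their compatibility at once. The proof needs no
continuity argument, no faithfulness of the reference representation, and weaker
geometric hypotheses. The latter hold for cones in $\bbZ^n$ for every $n\geq 1$.
\end{abstract}

\tableofcontents


\section{Introduction and summary}
The anyons of a topologically ordered lattice system can be described by
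superselection sectors. These are the representations of the observables which are
equivalent to a reference representation $\pi_0$ outside of each member of a chosen
class of regions. The theory is due to Doplicher, Haag and Roberts \cite{DHR} and to
Buchholz and Fredenhagen \cite{BF}. For spin systems, where the regions are cones,
see \cite{Naaijkens,Ogata}.
\sk

Benini, Carmona, Naaijkens and Schenkel \cite{BCNS} organized this theory as a
prefactorization algebra in the sense of Costello and Gwilliam \cite{CG}. Under Haag
duality, the $C^\ast$-category $\SSS(U)$ of sectors localized in a region $U$ has a
monoidal product $\diamond$, and sectors localized in mutually disjoint regions
$U_i\subseteq V$ can be glued by a factorization product
\begin{equation}
\bullet\,:\,\SSS(U_1)\boxtimes\cdots\boxtimes\SSS(U_k)~\longrightarrow~\SSS(V)~.
\end{equation}
Their main result \cite[Theorem 3.21]{BCNS} states that these data form a locally
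constant prefactorization algebra of strict monoidal $C^\ast$-categories. Its proof
has three parts. First, $\bullet$ is constructed from a list of commutation
relations, which are then derived from Haag duality. Second, $\diamond$ is
constructed by extending sectors to weakly continuous endomorphisms of von Neumann
algebras, and its properties are verified by computations with intertwiners and
charge transporters. Third, the two products are shown to be compatible.
\sk

The idea of the present paper is to let a localized sector act on the category
$\SSS$ of \textit{all} sectors. We call $\pi\mapsto F\pi$ an \textit{operation in
$U$} if it leaves $\pi$ unchanged outside of $U$ and preserves all intertwiners
over $U$. Haag duality enters in a single step, which shows that
$F\mapsto F\pi_0$ is an isomorphism from the category of operations in $U$ to
$\SSS(U)$. The geometric hypotheses ensure that operations take sectors to sectors.
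Hence all $\SSS(U)$ become subcategories of one strict monoidal category, namely
that of endofunctors of $\SSS$. Associativity, the interchange law and
compatibility with inclusions of regions are inherited from there. Operations in
disjoint regions commute, because neither of them sees what the other one changes.
The product $\bullet$ is then a restriction of $\diamond$, and requires no
construction of its own. We obtain the same two products as \cite{BCNS} under weaker
hypotheses, see Theorem \ref{theo:main} and Remarks \ref{rem:hyp} and
\ref{rem:same}.
\sk

Several ingredients have well-known predecessors. The local fields of Subsection
\ref{subsec:fields} are a variant of the admissible operator fields of Takesaki and
Bichteler \cite{Takesaki,Bichteler}. Recovering a functor from its value on one
object is the principle of the Eilenberg--Watts theorem, see \cite{Rieffel} for
operator algebras. The product of a representation with a localized sector, and the
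commutativity of disjointly localized sectors, go back to \cite{DHR,BF}. An action
on all representations is also implicit in the endomorphisms of the universal
algebra in \cite{FRS}. The passage from disjoint commutativity to prefactorization
algebras is the Eckmann--Hilton argument of \cite[Theorem 2.9]{BPSW}, and the fact
that $\bullet$ restricts $\diamond$ is noted in \cite[Subsection 4.2]{BCNS} as a
consequence of the main theorem. Our contribution is the description of $\SSS(U)$
by operations, which replaces the calculus of endomorphisms in the proof.
\sk

The closest later work is \cite{BCS}, which proves an analogous theorem when the
category of regions is \textit{filtered}, by extending sectors to endomorphisms of
one global algebra. This does not cover cones, since two opposite half-spaces lie
in no common cone. For non-filtered posets of von Neumann algebras, fusion is
constructed in \cite{BBC} from endomorphisms and in \cite{FLPS} from Connes fusion.
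Both works rely on zig-zags of regions and on proper infiniteness, which are not
available under the hypotheses of \cite{BCNS} and are not needed below.
\sk

The outline of the paper is as follows. Section \ref{sec:prelim} fixes the
definitions and hypotheses and recalls the Eckmann--Hilton argument. Section
\ref{sec:PFA} introduces operations and proves the main theorem. Section
\ref{sec:lattice} verifies the geometric hypotheses for cones in $\bbZ^n$. No result
of \cite{BCNS} is used in the proofs.


\section{\label{sec:prelim}Preliminaries}

\subsection{Superselection sectors}
Fix a set $S$, unital $C^\ast$-algebras $\{\AAA(s)\}_{s\in S}$ and a collection of
subsets of $S$, called \textit{regions}. A \textit{representation} on a Hilbert
space $H$ is a family $\pi=\{\pi_s:\AAA(s)\to B(H)\}_{s\in S}$ of unital
$\ast$-homomorphisms whose ranges at distinct sites commute. We fix a reference
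representation $\pi_0$ on $H$. All representations below act on this same Hilbert
space. For $X\subseteq S$, we write $X^\cc:=S\setminus X$ and
\begin{equation}
\Hom_X(\pi,\pi^\prime)\,:=\,\big\{T\in B(H)\,:\,T\,\pi_s(a)=\pi^\prime_s(a)\,T
\text{ for all }s\in X,\ a\in\AAA(s)\big\}~.
\end{equation}
Products and adjoints of such intertwiners are again intertwiners. We say that
$\pi\cong\pi^\prime$ \textit{on $X$} if $\Hom_X(\pi,\pi^\prime)$ contains a unitary,
and that $\pi=\pi^\prime$ \textit{on $X$} if it contains the identity. The commutant
\begin{equation}
R(X)\,:=\,\Hom_X(\pi_0,\pi_0)^\prime
\end{equation}
is the bicommutant of the operators $\pi_{0s}(a)$ with $s\in X$.

\begin{defi}
A representation $\pi$ is a \textit{sector} if $\pi\cong\pi_0$ on $X^\cc$, for every
region $X$. Sectors form a $C^\ast$-category $\SSS$ with morphisms $\Hom_S$. For a
region $U$, we denote by $\SSS(U)\subseteq\SSS$ the full subcategory of sectors with
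$\pi=\pi_0$ on $U^\cc$.
\end{defi}

If $\pi$ is a sector and $v\in\Hom_{U^\cc}(\pi_0,\pi)$ is unitary, then
$v^\ast\pi v$ lies in $\SSS(U)$. Thus
\begin{equation}\label{eqn:transport}
\text{every sector is unitarily isomorphic to an object of }\SSS(U)~.
\end{equation}
In particular, the full inclusion $\SSS(U)\subseteq\SSS(V)$ is a unitary
equivalence, for all regions $U\subseteq V$.

\begin{assu}\label{assu}
For every region $U$, the following holds:
\begin{itemize}
\item[(1)] There is a region which is disjoint from $U$.
\item[(2)] Every region $X$ contains a region $Y$ such that $U\cap Y=\varnothing$
or $U\cup Y\subseteq W$ for some region $W$.
\item[(3)] Haag duality: $\Hom_{U^\cc}(\pi_0,\pi_0)=R(U)$.
\end{itemize}
\end{assu}

\begin{rem}\label{rem:hyp}
The hypotheses of \cite[Theorem 3.21]{BCNS} imply Assumption \ref{assu}. Item (1) is
\cite[Assumption 3.11 (1)]{BCNS}, and \cite[Assumption 3.11 (2)]{BCNS} demands that
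the second alternative in item (2) can always be achieved. Item (3) is
\cite[Definition 3.16]{BCNS}, because the $C^\ast$-algebra assigned there to a subset
$X$ is generated by the $\AAA(s)$ with $s\in X$. We need neither the third geometric
condition \cite[Assumption 3.11 (3)]{BCNS} nor faithfulness of $\pi_0$.
\end{rem}

\subsection{$C^\ast$-categorical prefactorization algebras}
Let $\boxtimes$ be the maximal tensor product of $C^\ast$-categories. We use only its
universal property \cite[Proposition 3.12]{DellAmbrogio}: $\ast$-functors from
$\mathcal{A}_1\boxtimes\cdots\boxtimes\mathcal{A}_k$ to a $C^\ast$-category correspond
bijectively, by restriction, to $\ast$-functors from the algebraic tensor product.
They can therefore be defined and compared on elementary tensors. In particular, a
\textit{strict monoidal $C^\ast$-category} is a $C^\ast$-category with a strict
monoidal product $\diamond$ which is bilinear on morphisms and satisfies
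$(f\diamond g)^\ast=f^\ast\diamond g^\ast$.

\begin{defi}
A \textit{prefactorization algebra of strict monoidal $C^\ast$-categories} assigns a
strict monoidal $C^\ast$-category $\FFF(U)$ to each region $U$, and a strict monoidal
$\ast$-functor
\begin{equation}\label{eqn:structure}
\FFF(U_1)\boxtimes\cdots\boxtimes\FFF(U_k)~\longrightarrow~\FFF(V)
\end{equation}
to each tuple of $k\geq0$ mutually disjoint regions $U_i$ in a region $V$. These
functors must be compatible with the nesting of tuples and with permutations, and
$V\subseteq V$ must be assigned the identity. One calls $\FFF$ \textit{locally
constant} if \eqref{eqn:structure} is a unitary equivalence whenever $k=1$.
\end{defi}

This is the same as a unital associative algebra in $C^\ast$-categorical
prefactorization algebras, since both notions ask that the functors
\eqref{eqn:structure} preserve products and units.

\begin{lem}\label{lem:EH}
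Let $\FFF(U)$ be strict monoidal $C^\ast$-categories such that $\FFF(U)$ is a
monoidal $\ast$-subcategory of $\FFF(V)$ for $U\subseteq V$. Suppose that
$f_1\diamond f_2=f_2\diamond f_1$ in $\FFF(V)$ whenever $U_1,U_2\subseteq V$ are
disjoint and the $f_i$ are objects, or morphisms, of $\FFF(U_i)$. Then
$(f_1,\dots,f_k)\mapsto f_1\diamond\cdots\diamond f_k$ makes $\FFF$ a
prefactorization algebra of strict monoidal $C^\ast$-categories.
\end{lem}
\begin{proof}
The iterated product is a multilinear $\ast$-functor which preserves the unit, and
for $k=1$ it is the inclusion. Compatibility with nesting is associativity and
unitality of $\diamond$. Compatibility with permutations and the identity
\[
(f_1\diamond g_1)\diamond\cdots\diamond(f_k\diamond g_k)\,=\,
(f_1\diamond\cdots\diamond f_k)\diamond(g_1\diamond\cdots\diamond g_k)
\]
both follow by exchanging factors with different indices.
\end{proof}


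\section{\label{sec:PFA}Prefactorization algebras of local operations}
Assumption \ref{assu} is in force throughout this section. The letters $U,V,W$ denote
regions.

\subsection{\label{subsec:fields}Local fields}
\begin{defi}
A \textit{$U$-local field} is a family $x=(x_\pi)_{\pi\in\SSS}$ of operators in
$B(H)$ such that
\begin{equation}\label{eqn:local}
T\,x_\pi\,=\,x_{\pi^\prime}\,T\qquad\text{for all sectors }\pi,\pi^\prime
\text{ and all }T\in\Hom_U(\pi,\pi^\prime)~.
\end{equation}
\end{defi}

The $U$-local fields form a $\ast$-algebra under pointwise operations, and they are
$V$-local for $V\supseteq U$. Taking $T=1$ and $T=\pi_s(a)$ in \eqref{eqn:local}
gives the following two properties:
\begin{itemize}
\item[(L1)] If $\pi=\pi^\prime$ on $U$, then $x_\pi=x_{\pi^\prime}$.
\item[(L2)] The operator $x_\pi$ commutes with $\pi_s(a)$, for all $s\in U^\cc$ and
$a\in\AAA(s)$.
\end{itemize}
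By Assumption \ref{assu} (1), $U$ lies in the complement of a region. Hence we can
choose a unitary $u_\pi\in\Hom_U(\pi_0,\pi)$ for each sector $\pi$, with
$u_{\pi_0}=1$.

\begin{lem}\label{lem:fields}
The $U$-local fields are exactly the families $x_\pi=u_\pi\,r\,u_\pi^\ast$ with
$r\in R(U)$. In particular, such a field is determined by its value $r=x_{\pi_0}$.
\end{lem}
\begin{proof}
Let $x$ be $U$-local. By \eqref{eqn:local}, $x_{\pi_0}$ commutes with
$\Hom_U(\pi_0,\pi_0)$, so it lies in $R(U)$. Taking $T=u_\pi$ gives
$x_\pi=u_\pi\,x_{\pi_0}\,u_\pi^\ast$. Conversely, let $r\in R(U)$ and
$T\in\Hom_U(\pi,\pi^\prime)$. Then $u_{\pi^\prime}^\ast\,T\,u_\pi$ lies in
$\Hom_U(\pi_0,\pi_0)$ and hence commutes with $r$, which is \eqref{eqn:local}.
\end{proof}

\subsection{Local operations}
\begin{defi}
An \textit{operation in $U$} is a map $F$ from sectors to representations such that
$F\pi_0$ is a sector and, for all sectors $\pi,\pi^\prime$:
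\begin{itemize}
\item[(O1)] $F\pi=\pi$ on $U^\cc$.
\item[(O2)] $\Hom_U(\pi,\pi^\prime)\subseteq\Hom_U(F\pi,F\pi^\prime)$.
\end{itemize}
A morphism $x:F\to F^\prime$ is a $U$-local field with
$x_\pi\in\Hom_S(F\pi,F^\prime\pi)$, for all $\pi$. With pointwise composition and
adjoints, this defines a $\ast$-category $\Op(U)$.
\end{defi}

Condition (O2) says precisely that $\pi\mapsto(F\pi)_s(a)$ is a $U$-local field, for
all $s\in U$ and $a\in\AAA(s)$. Together with (O1), it gives
\begin{equation}\label{eqn:bigger}
\Hom_X(\pi,\pi^\prime)\,\subseteq\,\Hom_X(F\pi,F\pi^\prime)
\qquad\text{for every subset }X\supseteq U~.
\end{equation}
In particular, $\Op(U)\subseteq\Op(V)$ for $U\subseteq V$.

\begin{propo}\label{prop:evaluation}
Evaluation $F\mapsto F\pi_0$, $x\mapsto x_{\pi_0}$ is an isomorphism of
$\ast$-categories $\Op(U)\to\SSS(U)$. The operation corresponding to
$\sigma\in\SSS(U)$ is
\begin{equation}\label{eqn:F}
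(F\pi)_s\,=\,\begin{cases}
u_\pi\,\sigma_s(-)\,u_\pi^\ast&\text{if }s\in U\,,\\
\pi_s&\text{if }s\in U^\cc\,,
\end{cases}
\end{equation}
and the field corresponding to a morphism $M$ is $x_\pi=u_\pi\,M\,u_\pi^\ast$.
\end{propo}
\begin{proof}
Evaluation lands in $\SSS(U)$ by (O1). By Lemma \ref{lem:fields}, operations and
their morphisms are recovered from their values at $\pi_0$ by the stated formulas.
It remains to show that these formulas always define operations and morphisms.

Let $\sigma\in\SSS(U)$ and $s\in U$. The operator $\sigma_s(a)$ commutes with
$\sigma_t(b)=\pi_{0t}(b)$ for $t\in U^\cc$, so it lies in $R(U)$ by Haag duality.
Thus the first line of \eqref{eqn:F} consists of $U$-local fields, which is (O2).
By (L2) they commute with the second line, so $F\pi$ is a representation. Clearly
(O1) holds and $F\pi_0=\sigma$.

Likewise, a morphism $M:F\pi_0\to F^\prime\pi_0$ lies in
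$\Hom_{U^\cc}(\pi_0,\pi_0)=R(U)$. So $x_\pi=u_\pi\,M\,u_\pi^\ast$ is a $U$-local
field. It intertwines $F\pi$ and $F^\prime\pi$ on $U$ by \eqref{eqn:F}, and on
$U^\cc$ by (L2).
\end{proof}

\begin{lem}\label{lem:sector}
If $F\in\Op(U)$ and $\pi$ is a sector, then $F\pi$ is a sector.
\end{lem}
\begin{proof}
Given a region $X$, choose $Y\subseteq X$ as in Assumption \ref{assu} (2). Since
$X^\cc\subseteq Y^\cc$, it suffices to prove that $F\pi\cong\pi_0$ on $Y^\cc$.

Suppose that $U\subseteq Y^\cc$. As $\pi\cong\pi_0$ on $Y^\cc$, the inclusion
\eqref{eqn:bigger} gives $F\pi\cong F\pi_0\cong\pi_0$ on $Y^\cc$.

Suppose that $U\cup Y\subseteq W$. By \eqref{eqn:transport} and Proposition
\ref{prop:evaluation}, there is $G\in\Op(Y)$ such that $F\pi_0$ and $G\pi_0$ are
unitarily isomorphic. Both $F$ and $G$ lie in $\Op(W)$, so they are unitarily
isomorphic by Proposition \ref{prop:evaluation} for $W$. Hence
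$F\pi\cong G\pi=\pi\cong\pi_0$ on $Y^\cc$.
\end{proof}

\subsection{Composition of operations}
By Lemma \ref{lem:sector} and \eqref{eqn:bigger} for $X=S$, every operation is an
endofunctor of $\SSS$ which acts on morphisms by $F(T):=T$. Morphisms of operations
are natural transformations by \eqref{eqn:local}. The endofunctors of any category
form a strict monoidal category under composition, which we write in diagrammatic
order. For $x:F\to F^\prime$ and $y:G\to G^\prime$ in $\Op(U)$, the product and the
two usual expressions for the horizontal composite read
\begin{equation}\label{eqn:horizontal}
F\diamond G\,:=\,G\circ F~,\qquad
(x\diamond y)_\pi\,=\,x_\pi\,y_{F\pi}\,=\,y_{F^\prime\pi}\,x_\pi~.
\end{equation}
This is bilinear, and taking the adjoint of the last expression shows that
$(x\diamond y)^\ast=x^\ast\diamond y^\ast$.

\begin{propo}\label{prop:commute}
\begin{itemize}
\item[(a)] Each $\Op(U)$ is a monoidal subcategory of the category of endofunctors
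of $\SSS$.
\item[(b)] Let $U\cap V=\varnothing$. Then $F\diamond G=G\diamond F$ and
$x\diamond y=y\diamond x$, for all $x:F\to F^\prime$ in $\Op(U)$ and
$y:G\to G^\prime$ in $\Op(V)$.
\end{itemize}
\end{propo}
\begin{proof}
Item (a): Conditions (O1) and (O2) hold for the identity and are stable under
composition. By (O2), $\pi\mapsto y_{F\pi}$ is $U$-local if $y$ is. Hence so is
$x\diamond y$.

Item (b): We have $F\pi=\pi$ on $V$, so $GF\pi=G\pi$ on $V$ by (O2). On $V^\cc$ we
have $GF\pi=F\pi$. Thus $GF\pi$ equals $F\pi$ on $U$, $G\pi$ on $V$ and $\pi$
elsewhere. By (L1) we also have $y_{F\pi}=y_\pi=y_{F^\prime\pi}$, so
\eqref{eqn:horizontal} becomes $(x\diamond y)_\pi=x_\pi\,y_\pi=y_\pi\,x_\pi$. Both
descriptions are symmetric in the two factors.
\end{proof}

Evaluating at $\pi_0$ now gives the main result.

\begin{theo}\label{theo:main}
Suppose that Assumption \ref{assu} holds.
\begin{itemize}
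\item[(a)] Each $\SSS(U)$ is a strict monoidal $C^\ast$-category with unit $\pi_0$.
For $L:\pi\to\pi^\prime$ and $M:\sigma\to\sigma^\prime$ in $\SSS(U)$ and any unitary
$u\in\Hom_U(\pi_0,\pi)$, the product is
\begin{equation}\label{eqn:diamond}
(\pi\diamond\sigma)_s\,=\,\begin{cases}
u\,\sigma_s(-)\,u^\ast&\text{if }s\in U\,,\\
\pi_{0s}&\text{if }s\in U^\cc\,,
\end{cases}
\qquad\quad L\diamond M\,=\,L\,u\,M\,u^\ast~.
\end{equation}
\item[(b)] These categories form a locally constant prefactorization algebra of
strict monoidal $C^\ast$-categories. For mutually disjoint regions
$U_1,\dots,U_k\subseteq V$ and $L_i:\pi_i\to\pi_i^\prime$ in $\SSS(U_i)$, the
structure map to $\SSS(V)$ is
\begin{equation}\label{eqn:bullet}
(\pi_1\bullet\cdots\bullet\pi_k)_s\,=\,\begin{cases}
\pi_{is}&\text{if }s\in U_i\,,\\
\pi_{0s}&\text{if }s\notin U_1\cup\cdots\cup U_k\,,
\end{cases}
\qquad L_1\bullet\cdots\bullet L_k\,=\,L_1\cdots L_k~.
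\end{equation}
\end{itemize}
\end{theo}
\begin{proof}
The isomorphisms of Proposition \ref{prop:evaluation} commute with inclusions of
regions. We use them to transfer $\diamond$ from $\Op(U)$ to $\SSS(U)$. Proposition
\ref{prop:commute} then supplies the hypotheses of Lemma \ref{lem:EH}, and the
resulting prefactorization algebra is locally constant by \eqref{eqn:transport}. It
remains to read off the formulas.

For (a), let $x:F\to F^\prime$ and $y:G\to G^\prime$ correspond to $L$ and $M$. Then
$\pi\diamond\sigma=GF\pi_0=G\pi$ and $L\diamond M=x_{\pi_0}\,y_\pi$. Since $G$ and
$y$ are local in $U$, the unitary $u$ conjugates $\sigma=G\pi_0$ into $G\pi$ on $U$,
and $M=y_{\pi_0}$ into $y_\pi$. This is \eqref{eqn:diamond}.

For (b), let $x^i:F_i\to F_i^\prime$ in $\Op(U_i)$ correspond to $L_i$, and put
$\tau_i:=F_{i-1}\cdots F_1\pi_0$. By (O1), $\tau_i=\pi_0$ on $U_i$. So applying
$F_i$ to $\tau_i$ replaces it by $\pi_i$ on $U_i$ and changes nothing else, which
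gives the first formula in \eqref{eqn:bullet}. The second one follows from
$(x^1\diamond\cdots\diamond x^k)_{\pi_0}=x^1_{\tau_1}\cdots x^k_{\tau_k}$, because
$x^i_{\tau_i}=L_i$ by (L1).
\end{proof}

\begin{rem}\label{rem:same}
These are exactly the structures of \cite{BCNS}. Formula \eqref{eqn:bullet} is the
definition in \cite[Lemma 3.14]{BCNS}. In \cite[Lemma 3.19]{BCNS}, the monoidal
product is given by $\rho\circ\sigma_s$ at sites $s\in U$ and by $L\,\rho(M)$ on
morphisms. Here $\rho$ is the unique weakly continuous endomorphism of $R(U)$ with
$\rho\circ\pi_{0s}=\pi_s$ for $s\in U$. The map $r\mapsto u\,r\,u^\ast$ has these
properties: it preserves $R(U)$ by (L2) and Haag duality, and the rest is evident.
So this product is \eqref{eqn:diamond}. In view of Remark \ref{rem:hyp}, Theorem
\ref{theo:main} therefore contains \cite[Theorem 3.21]{BCNS}.
\end{rem}


\section{\label{sec:lattice}Cones in the lattice $\bbZ^n$}
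For $p\in\bbR^n$, $t\in\bbS^{n-1}$ and $\alpha\in(0,\pi)$, the open cone with apex
$p$, axis $t$ and angle $\alpha$ is
\begin{equation}
C_{(p,t,\alpha)}\,:=\,\big\{z\in\bbR^n\,:\,f(z-p)>0\big\}~,\qquad
f(v)\,:=\,v\cdot t-\norm{v}\cos\alpha~.
\end{equation}
We take $S=\bbZ^n$, and as regions the cone-shaped subsets
$C_{(p,t,\alpha)}\cap\bbZ^n$. The next proof shows that they are saturated in the
sense of \cite[(GA1)]{BBC}.

\begin{propo}\label{prop:cones}
For every $n\geq1$, the cone-shaped subsets of $\bbZ^n$ satisfy Assumption
\ref{assu} (1) and (2).
\end{propo}
\begin{proof}
The opposite cone $C_{(p,-t,\pi-\alpha)}$ is defined by the function $-f$, so it is
disjoint from $C_{(p,t,\alpha)}$. This proves (1).

Let $e$ be a unit vector with $f(e)>0$, and let $\lambda>0$. Each point of
$C_{(\lambda e,e,\beta)}$ has the form $\lambda e+v$ with
$\norm{\,v-\norm{v}\,e\,}\leq\beta\,\norm{v}$. As $f$ is positively homogeneous and
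$2$-Lipschitz,
\[
f(\lambda e+v-p)\,\geq\,\big(\lambda\,f(e)-2\norm{p}\big)
+\norm{v}\,\big(f(e)-2\beta\big)~.
\]
Hence $C_{(\lambda e,e,\beta)}\subseteq C_{(p,t,\alpha)}$ for all large $\lambda$ and
small $\beta$.

Now let the regions $U$ and $X$ be given by cones with functions $f_U$ and $f_X$. In
$\bbS^{n-1}$, the set $\{f_X>0\}$ is open and non-empty, while $\{f_U=0\}$ is nowhere
dense (and empty for $n=1$). Choose $e\in\bbS^{n-1}$ with $f_X(e)>0$ and
$f_U(e)\neq0$. For large $\lambda$ and small $\beta$, the region
$Y=C_{(\lambda e,e,\beta)}\cap\bbZ^n$ lies in $X$. It also lies either in the cone
opposite to $U$, so that $U\cap Y=\varnothing$, or in $U$, so that we can take $W=U$.
This proves (2).
\end{proof}

Combining this with Theorem \ref{theo:main}, we obtain \cite[Corollary 4.3]{BCNS}.

\begin{cor}\label{cor:lattice}
Let $n\geq1$ and let $\pi_0$ be a representation of $\{\AAA(s)\}_{s\in\bbZ^n}$ which
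satisfies Haag duality for all cone-shaped subsets. Then $U\mapsto\SSS(U)$, with the
products \eqref{eqn:diamond} and \eqref{eqn:bullet}, is a locally constant
prefactorization algebra of strict monoidal $C^\ast$-categories over the cone-shaped
subsets of $\bbZ^n$.
\end{cor}

\begin{rem}
The first alternative in Assumption \ref{assu} (2) is needed for $n=1$. In that case
the regions are half-lines, and no half-line contains both a left and a right
half-line. So \cite[Assumption 3.11 (2)]{BCNS} fails, and
\cite[Proposition 4.2]{BCNS} should be restricted to $n\geq2$. Corollary
\ref{cor:lattice} shows that the lattice theorem nevertheless holds for $n=1$.
\end{rem}

\begin{rem}
In \cite[Subsection 4.1]{BCNS}, higher algebra is applied to the statement of
Corollary \ref{cor:lattice} in order to extract a prefactorization algebra on
$\bbR^1\times\bbS^{n-1}$ and an $\mathbb{E}_n$-monoidal category. Those deductions do
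not depend on how the corollary is proven, and we do not revisit them.
\end{rem}


\begin{thebibliography}{BPSW21}

\bibitem[BCNS25]{BCNS}
M.~Benini, V.~Carmona, P.~Naaijkens and A.~Schenkel,
``$C^\ast$-categorical prefactorization algebras for superselection sectors and
topological order,'' arXiv:2505.07960. Numbering refers to the version of
November 2025.

\bibitem[BCS26]{BCS}
M.~Benini, V.~Carmona and A.~Schenkel,
``Prefactorization algebras of superselection sectors,'' arXiv:2604.24865.

\bibitem[BPSW21]{BPSW}
M.~Benini, M.~Perin, A.~Schenkel and L.~Woike,
``Categorification of algebraic quantum field theories,''
Lett.\ Math.\ Phys.\ \textbf{111}, 35 (2021).

\bibitem[BBC+24]{BBC}
A.~Bhardwaj, T.~Brisky, C.~Y.~Chuah, K.~Kawagoe, J.~Keslin, D.~Penneys and
D.~Wallick, ``Superselection sectors for posets of von Neumann algebras,''
arXiv:2410.21454.

\bibitem[Bic69]{Bichteler}
K.~Bichteler, ``A generalization to the non-separable case of Takesaki's duality
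theorem for $C^\ast$-algebras,'' Invent.\ Math.\ \textbf{9}, 89--98 (1969).

\bibitem[BF82]{BF}
D.~Buchholz and K.~Fredenhagen, ``Locality and the structure of particle states,''
Commun.\ Math.\ Phys.\ \textbf{84}, 1--54 (1982).

\bibitem[CG17]{CG}
K.~Costello and O.~Gwilliam, \textit{Factorization algebras in quantum field theory,
Volume 1}, Cambridge University Press (2017).

\bibitem[Del12]{DellAmbrogio}
I.~Dell'Ambrogio, ``The unitary symmetric monoidal model category of small
$C^\ast$-categories,'' Homology Homotopy Appl.\ \textbf{14}, 101--127 (2012).

\bibitem[DHR71]{DHR}
S.~Doplicher, R.~Haag and J.~E.~Roberts, ``Local observables and particle
statistics I,'' Commun.\ Math.\ Phys.\ \textbf{23}, 199--230 (1971).

\bibitem[FLPS26]{FLPS}
G.~Faurot, C.~Li, D.~Penneys and E.~Sherman, ``Superselection theory for 2D braided
quantum spin systems via Connes fusion,'' arXiv:2609.20725.

\bibitem[FRS92]{FRS}
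K.~Fredenhagen, K.-H.~Rehren and B.~Schroer, ``Superselection sectors with braid
group statistics and exchange algebras II,'' Rev.\ Math.\ Phys.\ \textbf{4},
special issue, 113--157 (1992).

\bibitem[Naa11]{Naaijkens}
P.~Naaijkens, ``Localized endomorphisms in Kitaev's toric code on the plane,''
Rev.\ Math.\ Phys.\ \textbf{23}, 347--373 (2011).

\bibitem[Oga21]{Ogata}
Y.~Ogata, ``A derivation of braided $C^\ast$-tensor categories from gapped ground
states satisfying the approximate Haag duality,'' arXiv:2106.15741.

\bibitem[Rie74]{Rieffel}
M.~A.~Rieffel, ``Morita equivalence for $C^\ast$-algebras and $W^\ast$-algebras,''
J.\ Pure Appl.\ Algebra \textbf{5}, 51--96 (1974).

\bibitem[Tak67]{Takesaki}
M.~Takesaki, ``A duality in the representation theory of $C^\ast$-algebras,''
Ann.\ of Math.\ \textbf{85}, 370--382 (1967).

\end{thebibliography}

\end{document}
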